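\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\mfD}{\mathfrak{D}}
\newcommand{\mfE}{\mathfrak{E}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfN}{\mathfrak{N}}
\newcommand{\mfV}{\mathfrak{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\prb}{\mathfrak{p}}
\newcommand{\Tgt}{\mathrm{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\KN}{\mathbin{\bar{\wedge}}}
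\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The exact range of the Goldberg--Sachs theorem without genericity\\ in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every even dimension $2m\geq6$, the algebraic classes of Weyl tensors for which the Goldberg--Sachs theorem for pure spinors holds with no genericity assumption. They are exactly the submodules of one module $\mfD$, whose three composition factors correspond to the scalars $\Psi_2,\Psi_3,\Psi_4$ of four-dimensional relativity. If the Weyl tensor of an Einstein manifold lies in $\mfD$ relative to an almost null structure, then that structure is integrable whenever the Weyl tensor isolates it, and in any case an integrable one exists locally on a dense open set. The first assertion fails for every class not contained in $\mfD$, and so does the second when $2m\geq14$.

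We also construct, for every $m\geq3$ and every Einstein constant, an explicit algebraically special Einstein metric for which no almost null structure on any open set, aligned with the curvature or not, is invariant under the geodesic flow. Thus Taghavi-Chabert's Goldberg--Sachs conjecture fails even as a statement of existence. The results also hold for real metrics of split signature.
\end{abstract}

\noindent\textbf{Keywords:} complex Riemannian geometry; pure spinors; null structures; Goldberg--Sachs theorem; Einstein metrics

\section{Introduction}
Consider a complex manifold $\mcM$ of dimension $n=2m\geq6$ with a holomorphic metric $g$, Levi-Civita connection $\nabla$ and Weyl tensor $C$. An \emph{almost null structure} is a totally null holomorphic distribution $\mcN$ of rank $m$, of either chirality. Locally, this is the same as a pure spinor field $\xi$ up to scale. Since $\mcN=\mcN^\perp$, the formula
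\begin{align*}
T(X,Y,Z)&:=g(\nabla_XY,Z)\,,& X,Y,Z&\in\Gamma(\mcN)\,,
\end{align*}
defines a tensor on $\mcN$, skew in its last two arguments. It is the leading part of the intrinsic torsion, and vanishes precisely when $\mcN$ is integrable. We call $\mcN$ \emph{geodesically invariant} if it satisfies the weaker condition
\begin{align}\label{eq-GI}
T(X,X,Y)&=0\,,&\text{for all }X,Y&\in\Gamma(\mcN)\,,
\end{align}
that is, if $T$ is a $3$-form. In the spinor calculus of \cite{TC16} this reads $(\xi^{a(A}\nabla_a\xi^{bB)})\xi_b^C=0$. It is conformally invariant, and is the counterpart of the class $\mathcal{G}_1$ of almost Hermitian geometry \cite{GH}. The Weyl tensor is \emph{algebraically special} relative to $\mcN$ if
\begin{align}\label{eq-special}
C(X,Y,Z,\cdot)&=0\,,&\text{for all }X,Y,Z&\in\Gamma(\mcN)\,.
\end{align}

On an Einstein four-manifold, \eqref{eq-special} is equivalent to integrability, provided that the half of the Weyl tensor with the chirality of $\mcN$ is non-zero. This is the Goldberg--Sachs theorem \cite{GS,GHN}. The proviso says only that the null planes satisfying \eqref{eq-special} at a point are isolated.

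In higher dimensions, Taghavi-Chabert \cite{TC12} proved that \eqref{eq-special} and a condition on the Cotton--York tensor imply integrability if $C$ is \emph{otherwise generic}, with similar statements for more degenerate Weyl tensors. See also \cite[Theorem 5.26]{TC16}, and \cite{Bat} for a reformulation. The twistor spinors of generic $3$-distributions \cite{HS} show that genericity cannot simply be omitted. Having classified Weyl tensors under the stabiliser $\prb$ of $\mcN$, he conjectured \cite[Conjecture 5.27]{TC16} that on a non-conformally flat Einstein manifold, \eqref{eq-special} still implies \eqref{eq-GI}.

Lorentzian geometry suggests a second way of avoiding genericity. A multiple Weyl-aligned null direction of an Einstein spacetime need not be geodesic, but Durkee and Reall \cite{DR} showed that it can always be replaced by one that is; see \cite{OPP} for related work on null distributions. One may thus ask whether the given structure is integrable, or only whether some structure is. Our aims are to
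\begin{itemize}
\item prove both forms of the Goldberg--Sachs theorem, with no genericity assumption, for Weyl tensors in an explicit $\prb$-module $\mfD$ (Theorem \ref{thm-GS});
\item show that a $\prb$-module of Weyl tensors forces every isolated almost null structure on an Einstein manifold to be integrable, or merely to satisfy \eqref{eq-GI}, if and only if it is contained in $\mfD$, for every $m\geq3$ (Theorem \ref{thm-optimal});
\item exhibit, for every $m\geq3$ and every Einstein constant, a metric that satisfies \eqref{eq-special} and has no local solution of \eqref{eq-GI} whatsoever (Theorem \ref{thm-none});
\item show that for $m\geq7$ the submodules of $\mfD$ are also the only classes that guarantee the existence of such a solution (Theorem \ref{thm-existence}).
\end{itemize}
The simplest of our examples is the Ricci-flat six-dimensional metric
\begin{align*}
2\,dr\,dw+r^2dx^2+2\,dz_1dz_3-dz_2^2+\frac{2\phi(w)}{\sqrt r}\left(dz_3-w\,dz_2+\tfrac12w^2dz_1\right)^2,
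\end{align*}
where $\phi$ is Euler's Gamma function. The main difficulty is to exclude solutions of \eqref{eq-GI} that bear no relation to the Weyl tensor. We show that any solution produces null Jacobi fields, and that these would make $\phi$ satisfy an algebraic differential equation unless the solution meets a distinguished null $2$-plane.

\paragraph{Structure of the paper:} Section \ref{sec-algebra} recalls the decomposition of the space of Weyl tensors and introduces $\mfD$. Section \ref{sec-GS} proves the Goldberg--Sachs theorem for $\mfD$ and its optimality. Section \ref{sec-existence} deals with existence, and ends with the real case. A curvature computation is placed in appendix \ref{sec-app}.

\section{Classes of Weyl tensors}\label{sec-algebra}
\subsection{The decomposition}
Let $\mfN$ be a maximal null subspace of a complex inner product space $(\mfV,g)$ of dimension $2m$. Its stabiliser in $\mathfrak{so}(\mfV)$ is $\prb=\g_0\oplus\g_1$, where $\g_0\cong\mathfrak{gl}(\mfN)$ is fixed by a choice of null complement and $\g_1\cong\wedge^2\mfN$. The space $\mfC$ of Weyl tensors is filtered by the $\prb$-modules
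\begin{align*}
\mfC^i&:=\{C\in\mfC: C\text{ vanishes whenever $3-i$ of its arguments lie in }\mfN\}\,,&-2\leq i&\leq3\,.
\end{align*}
Thus $\mfC^{-2}=\mfC$, $\mfC^3=0$, and \eqref{eq-special} says that $C\in\mfC^0$. We use the following part of \cite[Proposition 4.3]{TC16}.

\begin{prop}[\cite{TC16}]\label{prop-decomp}
The space $\mfC$ is the direct sum of pairwise non-isomorphic irreducible $\g_0$-modules
\begin{align*}
\mfC^0_{\pm2}\,,\qquad\mfC^0_{\pm1}\,,\ \mfC^1_{\pm1}\,,\qquad\mfC^0_0\,,\ \mfC^1_0\,,\ \mfC^2_0\,,\ \mfC^3_0\,,
\end{align*}
where $\mfC_0^2$ is absent if $m=3$, and $\mfC^i$ is the sum of those with lower index at least $i$. The module $\mfC^0_0$ is trivial and $\mfC_1^0\cong\wedge^2\mfN$. Moreover,
\begin{align*}
\mfC_2^0&\subset\g_1\cdot\mfC_1^1\,,&
\mfC_1^1&\subset\g_1\cdot\mfC_0^j\quad(j\neq0)\,,&
\mfC_0^1&\subset\g_1\cdot\mfC_{-1}^j\quad(j=0,1)\,,&
\mfC_{-1}^1&\subset\g_1\cdot\mfC_{-2}^0\,.
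\end{align*}
\end{prop}

\begin{defn}
Given $C\in\mfC$, let $i\leq3$ be maximal with $C\in\mfC^i$. We say that $\mfN$ is \emph{isolated} if it is an isolated point of the set of maximal null subspaces relative to which $C\in\mfC^i$. An almost null structure is \emph{isolated} if it is so at every point.
\end{defn}

\subsection{Two distinguished submodules}
Set
\begin{align*}
\mfD&:=\mfC_0^0\oplus\mfC_1^0\oplus\mfC_2^0\,,&\mfE&:=\mfC_1^1\oplus\mfC_2^0\,.
\end{align*}
Both are $\prb$-submodules; for $\mfD$, note that $\g_1\cdot\mfC_0^0$ is a quotient of $\wedge^2\mfN$.

\begin{lem}\label{lem-dichotomy}
Every $\prb$-submodule of $\mfC$ either is contained in $\mfD$ or contains $\mfE$.
\end{lem}
\begin{proof}
A submodule is a sum of some of the summands in Proposition \ref{prop-decomp}. By the inclusions listed there, any summand outside $\mfD$ generates $\mfC_1^1$ and $\mfC_2^0$.
\end{proof}

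We need tensorial descriptions of these modules, which can be read off from \cite[Appendix A.1]{TC16}. Let $X,Y\in\mfN$ and $e,f,h\in\mfV$. If $C\in\mfD$, then
\begin{align}\label{eq-C0}
\begin{aligned}
C(X,e,Y,f)&=a\,g(X,e)g(Y,f)+b\,g(X,f)g(Y,e)\,,\\
C(X,Y,e,f)&=(a-b)\big(g(X,e)g(Y,f)-g(X,f)g(Y,e)\big)\,,
\end{aligned}
\end{align}
where $(2m-1)b=(m-2)a$. Indeed, the first line is the general $\g_0$-invariant expression, the second is the first Bianchi identity, and the relation expresses that $C$ is tracefree. So $a=0$ if and only if $C\in\mfC^1$.

For $C\in\mfC^1$, define $L_{e,f}\in\mathrm{End}(\mfN)$ by $g(L_{e,f}X,h)=C(e,f,X,h)$. If $C\in\mfD\cap\mfC^1$, then
\begin{align}\label{eq-C1}
g(L_{e,f}X,h)&=g\big(X,\,2\psi(e,f)h+\psi(h,f)e+\psi(e,h)f\big)
\end{align}
for a $2$-form $\psi$ on $\mfV/\mfN$, which vanishes if and only if $C\in\mfC^2$. When $\psi(e,f)=1$, the transpose of $L_{e,f}$ acts on $\mfV/\mfN$ as $3$ on the span of $e,f$, and as $2$ on its $\psi$-orthogonal complement. In particular, the equivariant map $C\mapsto\tr L$ from $\mfC^1$ to $\wedge^2\mfN$ is non-zero on $\mfC_1^0$, and Schur's lemma gives
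\begin{align}\label{eq-E}
\mfE&=\{C\in\mfC^1:\tr L_{e,f}=0\text{ for all }e,f\}\,.
\end{align}

\begin{rem}\label{rem-trace}
If $\zeta$ is a $1$-form annihilating $\mfN$, the $2$-form $\zeta\wedge\alpha$ acts on $\mfN$ by $X\mapsto-\alpha(X)\zeta^\sharp$, with trace $-g(\alpha,\zeta)$. Hence $C\in\mfC^1$ lies in $\mfE$ if each $C(e,f,\cdot,\cdot)$ is a sum of such forms with $\alpha\perp\zeta$.
\end{rem}

\section{Almost null structures with prescribed curvature}\label{sec-GS}
Our conventions are $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$, $R(U,V,W,S)=g(R(U,V)W,S)$ and $\Ric(U,V)=\tr(W\mapsto R(W,U)V)$. For symmetric tensors $A$ and $B$ we write
\begin{align*}
(A\KN B)(U,V,W,S)&:=A(U,W)B(V,S)+A(V,S)B(U,W)-A(U,S)B(V,W)-A(V,W)B(U,S)\,.
\end{align*}
Given $\mcN$ and a $\prb$-submodule $\mfM$ of $\mfC$, the condition $C\in\mfM$ is understood pointwise, relative to $\mcN$.

\subsection{A Goldberg--Sachs theorem without genericity}
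\begin{thm}\label{thm-GS}
Let $m\geq3$, and let $(\mcM,g)$ be Einstein, or more generally have vanishing Cotton--York tensor. Let $\mcN$ be an almost null structure with $C\in\mfD$.
\begin{enumerate}
\item The tensor $T$ vanishes wherever $C\notin\mfC^2$.
\item Near each point $p$ of a dense open set there is an integrable almost null structure $\mcN'$ with $\mcN'_p=\mcN_p$, relative to which $C\in\mfD$.
\item If $\mcN$ is isolated, it is integrable.
\end{enumerate}
\end{thm}
The first case of the proof resembles the treatment of generalised complex space forms in \cite{TV}. The last combines the nullity distribution of \cite{CK} with the twistor distribution of \cite{Pen}.

\begin{proof}
By hypothesis, $C$ satisfies the second Bianchi identity. Throughout, $X,Y,U,V$ are sections of $\mcN$ unless stated otherwise, and $e,f,h$ are arbitrary vector fields. The open sets on which one of the following three cases holds have dense union.

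\emph{Case 1: $a\neq0$ in \eqref{eq-C0}.} Since $C\in\mfC^0$, we have $(\nabla_eC)(X,Y,U,V)=0$. By the Bianchi identity, $(\nabla_XC)(Y,e,U,V)$ is symmetric in $X$ and $Y$. By \eqref{eq-C0},
\begin{align*}
-(\nabla_XC)(Y,e,U,V)&=C(\nabla_XY,e,U,V)+C(Y,e,\nabla_XU,V)+C(Y,e,U,\nabla_XV)\\
&=a\,g\big(\Theta(X,Y,U,V),e\big)\,,
\end{align*}
where
\begin{align*}
\Theta(X,Y,U,V)&:=T(X,Y,U)V-T(X,Y,V)U-2\,T(X,U,V)Y\,.
\end{align*}
So $\Theta$ is symmetric in its first two arguments. Taking $U=X$ and $V=Y$ gives $T(X,X,Y)Y=T(Y,X,Y)X$, whence $T$ is a $3$-form. Taking $V=X$ then gives $T(X,Y,U)X=-3\,T(X,Y,U)X$. Thus $T=0$.

\emph{Case 2: $C\in\mfC^1$ and $\psi\neq0$ in \eqref{eq-C1}.} Now $(\nabla_eC)(f,X,U,V)=0$, so the Bianchi identity gives
\begin{align*}
0=(\nabla_XC)(e,f,U,V)&=T(X,U,L_{e,f}V)+T(X,L_{e,f}U,V)\,.
\end{align*}
Choose $e,f$ with $\psi(e,f)=1$. Then $L_{e,f}$ is diagonalisable with eigenvalues $2$ and $3$, and evaluating on eigenvectors yields $T=0$. Part 1 follows from these two cases by continuity.

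\emph{Case 3: $C\in\mfC^2$, and $\mcK:=\{X:C(X,\cdot,\cdot,\cdot)=0\}$ has constant rank.} Here $\mcN\subset\mcK$. For sections $X,Y$ of $\mcK$ we have $(\nabla_eC)(f,X,Y,h)=0$, and so
\begin{align*}
0=(\nabla_XC)(e,f,Y,h)&=-C(e,f,\nabla_XY,h)\,.
\end{align*}
Thus $\mcK$ is parallel along itself. Let $\pi:\mcZ\to\mcM$ be the bundle of maximal null subspaces contained in $\mcK$. Its fibre is the homogeneous space of maximal null subspaces of $\mcK/\mcK^\perp$. Let $\mathcal{T}\subset\pi^*\Tgt\mcM$ be the tautological bundle. Parallel transport along curves tangent to $\mcK$ preserves $\mcZ$, so the horizontal lifts of vectors of $\mathcal{T}$ form a distribution $\mathcal{H}$ of rank $m$ on $\mcZ$.

A vector $\eta$ on $\mcZ$ is horizontal if and only if $\nabla_\eta$ preserves $\mathcal{T}$. For sections $\eta,\zeta$ of $\mathcal{H}$ and $U,V$ of $\mathcal{T}$, we therefore have
\begin{align*}
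\pi_*[\eta,\zeta]&=\nabla_\eta\pi_*\zeta-\nabla_\zeta\pi_*\eta\in\mathcal{T}\,,&
g(\nabla_{[\eta,\zeta]}U,V)&=-R(\pi_*\eta,\pi_*\zeta,U,V)=0\,,
\end{align*}
because $R$ and $C$ agree on a totally null subspace. So $\mathcal{H}$ is involutive. Choose an $m$-dimensional submanifold of $\mcM$ through $p$ transverse to $\mcN_p$, and lift it to $\mcZ$ by means of $\mcN$. The leaves of $\mathcal{H}$ through the lift sweep out a local section $\mcN'$ of $\mcZ$, and their projections are integral manifolds of $\mcN'$. Relative to $\mcN'$ we have $C\in\mfC^2$. This proves part 2.

If $\mcN$ is isolated, the fibres of $\mcZ$ are finite, so $\mcN'=\mcN$ near $p$. Then $T=0$ in all three cases, and hence everywhere.
\end{proof}

\subsection{Optimality}
\begin{thm}\label{thm-optimal}
Let $m\geq3$. For a $\prb$-submodule $\mfM$ of $\mfC$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mfM\subset\mfD$.
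\item[(b)] On every Einstein $2m$-manifold, every isolated almost null structure with $C\in\mfM$ is integrable.
\item[(c)] On every Einstein $2m$-manifold, every isolated almost null structure with $C\in\mfM$ is geodesically invariant.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm-GS} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. By Lemma \ref{lem-dichotomy}, it remains to disprove (c) for $\mfM=\mfE$. Choose real numbers $\lambda_1,\ldots,\lambda_{m-1}$ with sum zero, distinct except that $\lambda_1=\lambda_2$, and consider the pp-wave
\begin{align}\label{eq-pp}
g&=2\,du\,dv+2H\,du^2+2\sum_{i=1}^{m-1}dx_idy_i\,,&H&=x_1y_2+\tfrac13x_1^3+\sum_{i=1}^{m-1}\lambda_ix_iy_i\,.
\end{align}
Its curvature is $du^2\KN\sh$, where
\begin{align*}
\sh&=2\,dx_1(dy_2+x_1dx_1)+2\sum\lambda_i\,dx_idy_i
\end{align*}
is the Hessian of $H$. As $\sh$ is tracefree, $g$ is Ricci-flat.

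Suppose that $C\in\mfC^1$ at a point, relative to a maximal null subspace $\mfN$. For $X\in\mfN$ and $e$ in the span of the $\partial_{x_i},\partial_{y_i}$, we have $0=C(X,e,X,e)=du(X)^2\sh(e,e)$. Hence $du|_\mfN=0$, that is, $\partial_v\in\mfN$. Next, $0=C(X,\partial_u,X,\partial_u)=\sh(X,X)$. Conversely, the conditions $du|_\mfN=0$ and $\sh|_\mfN=0$ imply $C\in\mfC^1$, and then $C\in\mfE$ by Remark \ref{rem-trace}.

There are only finitely many such $\mfN$. Indeed, $\mfN/\C\partial_v$ is invariant under $\sh$, viewed as an endomorphism, so it is a sum of maximal null subspaces of the generalised eigenspaces. Those with $i\geq3$ are planes, and offer two choices each. In the remaining four-dimensional space, we must choose a null $2$-plane annihilated by one of the null $1$-forms $dx_1$ and $dy_2+x_1dx_1$, and each of these annihilates exactly two.

It follows that the almost null structure spanned by
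\begin{align*}
\partial_v\,,\qquad X=\partial_{x_1}-x_1\partial_{y_2}\,,\qquad Y=\partial_{x_2}+x_1\partial_{y_1}\,,\qquad\partial_{y_i}\quad(i\geq3)
\end{align*}
is isolated and has $C\in\mfE$. But $T(X,X,Y)=g(-\partial_{y_2},Y)=-1$.
\end{proof}

\begin{rem}
Isolation cannot be omitted from (b) in general. For $m\geq4$, take $H=x_3^2$ in \eqref{eq-pp}. The same distribution then has $0\neq C\in\mfC^2$, and still violates \eqref{eq-GI}.
\end{rem}

\section{Existence of geodesically invariant structures}\label{sec-existence}
The metric \eqref{eq-pp} has many integrable almost null structures besides the one considered above. We now construct metrics for which no replacement is possible.

\subsection{Null Jacobi fields}
The first assertion below is the standard characterisation of geodesic invariance \cite[Theorem 4.8]{BL}.

\begin{lem}\label{lem-Jacobi}
Let $\mcN$ satisfy \eqref{eq-GI}, and let $\gamma$ be a germ of geodesic with $\dot\gamma(0)\in\mcN$. Then $\gamma$ is tangent to $\mcN$. Moreover, every vector of $\mcN_{\gamma(0)}$ is the initial value of a Jacobi field $J$ along $\gamma$ with values in $\mcN$. In particular, $g(J,J)\equiv0$.
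\end{lem}
\begin{proof}
The submanifold $\mcN\subset\Tgt\mcM$ is cut out by the functions $U\mapsto g(U,Y)$, with $Y\in\Gamma(\mcN)$. Their derivatives along the geodesic spray are $g(U,\nabla_UY)$, and these vanish on $\mcN$. So $\mcN$ is invariant under the geodesic flow. Its tangent spaces along $\dot\gamma$ thus correspond to a single $3m$-dimensional space $\mathcal{A}$ of Jacobi fields.

Let $\mathcal{A}^\circ$ be the $m$-dimensional annihilator of $\mathcal{A}$ for the symplectic form $g(J,K')-g(J',K)$ on Jacobi fields. For each $\tau$, the space $\mathcal{A}$ contains all $K$ with $K(\tau)=0$ and $K'(\tau)\in\mcN$. Hence every $J\in\mathcal{A}^\circ$ takes values in $\mcN^\perp=\mcN$. Also, $K(0)$ is arbitrary for $K\in\mathcal{A}$, so $J(0)=0$ forces $J'(0)=0$. Evaluation $\mathcal{A}^\circ\to\mcN_{\gamma(0)}$ is therefore injective, and so bijective.
\end{proof}

\subsection{Two families of metrics}\label{sec-families}
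From now on, $\phi$ denotes Euler's Gamma function on the half-plane $\mathrm{Re}\,w>0$. We need only H\"older's theorem \cite{Ho}: \emph{the functions $\phi,\phi',\phi'',\ldots$ are algebraically independent over $\C(w)$.}

\paragraph{The base}
Give $\C^{2m-5}$ the inner product $\langle\cdot,\cdot\rangle=dx_0^2+2\sum_{i=1}^{m-3}dx_idy_i$. Let $F$ be a polynomial on it, with Hessian endomorphism $\rho$, and set
\begin{align*}
g_\mcB&:=2\,dt\,dw+\langle(1+t\rho)\,\cdot\,,(1+t\rho)\,\cdot\,\rangle
\end{align*}
on a domain $\mcB\subset\C^2\times\C^{2m-5}$ where $1+t\rho$ is invertible and $\mathrm{Re}\,w>0$. This metric is flat, being the pull-back of $2\,dt\,dv+\langle\cdot,\cdot\rangle$ under
\begin{align}\label{eq-flat}
(t,w,\mathbf{x})&\mapsto\left(t,\ w-F-\tfrac t2\langle\grad F,\grad F\rangle,\ \mathbf{x}+t\grad F\right).
\end{align}
The gradient of $w$ is the null vector field $\ell:=\partial_t$. The Hessian of $w$ on $\mcB$ is
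\begin{align*}
\sH&:=\tfrac12\mathcal{L}_\ell\, g_\mcB=\langle\rho\,\cdot\,,(1+t\rho)\,\cdot\,\rangle\,.
\end{align*}
As an endomorphism, $\sH$ is $\rho(1+t\rho)^{-1}$ on $\C^{2m-5}$ and zero on $\partial_t,\partial_w$.

\paragraph{The fibre}
Give $Z=\C^3$ the quadratic form $\langle z,z\rangle=2z_1z_3-z_2^2$, and put $\kappa(w)=(1,w,\frac12w^2)$. Then $\langle\kappa,\kappa\rangle=\langle\kappa,\kappa'\rangle=0$ and $\langle\kappa',\kappa'\rangle=-1$. We identify symmetric tensors on $Z$ with self-adjoint endomorphisms. The tensor $P(w):=\kappa\otimes\kappa$ and its derivatives are tracefree, and
\begin{align}\label{eq-P}
P\kappa=P'\kappa&=0\,,&P^2=PP'=P'P&=0\,,&(P')^2&=-P\,,&P\KN P=P\KN P'&=0\,.
\end{align}

\paragraph{The metrics}
On $\mcM=\mcB\times Z$, we consider
\begin{align}\label{eq-metric}
g&=g_\mcB+\langle E\,dz,E\,dz\rangle\,,&dE&=\Phi E\,,
\end{align}
with $E:\mcB\to\mathrm{GL}(Z)$, in the following two cases.
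\begin{itemize}
\item[(I)] Here $m\geq3$ and $F=\frac12x_0^2$. We put $r=1+t$, assume $\mathrm{Re}\,r>0$, and take
\begin{align*}
E&=1+qP\,,&\Phi&=d(qP)\,,&q&=r^s\phi(w)\,,&s&\in\{-\tfrac12,\,m-\tfrac32\}\,.
\end{align*}
\item[(II)] Here $m\geq7$, $\Phi=\phi'(w)P\,dw$, $E=E(w)$ is the solution with $E(1)=1$, and
\begin{align*}
F&=\sum_{i=0}^3x_iy_{i+1}+D\,,&D&=\det\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix}.
\end{align*}
\end{itemize}
For $s=-\frac12$, the function $q$ is a progressive wave with arbitrary profile in the sense of \cite{Fr}.

By \eqref{eq-P}, Lemma \ref{lem-curv} applies to both families. As there, we identify $a\in Z$ with the vertical vector field $E^{-1}a$. Let $k$ and $k'$ be the vector fields corresponding to $\kappa$ and $\kappa'$, and $\theta$ and $\theta'$ their dual $1$-forms, so that $P=\theta^2$ and $P'=2\theta\theta'$. Since $\Phi\kappa=0$ and $\Phi_\ell$ is a multiple of $P$, Lemma \ref{lem-curv} gives
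\begin{align}\label{eq-kl}
\nabla_Uk&=dw(U)\,k'\,,&g(\nabla_U\ell,U)&=\sH(U,U)+c\,\theta(U)^2\,,
\end{align}
for all vectors $U$ and some function $c$. The purely vertical curvature vanishes, by \eqref{eq-P} and because $dw$ is null. Hence
\begin{align}
R&=(\nabla^\mcB dq-q^2dw^2)\KN P+(2\,dq\,dw+q\sH)\KN P'+q\,dw^2\KN P''&&\text{in case (I),}\label{eq-RI}\\
R&=(\phi''dw^2+\phi'\sH)\KN P+\phi'dw^2\KN P'&&\text{in case (II).}\label{eq-RII}
\end{align}

\subsection{The obstruction}
\begin{lem}\label{lem-Holder}
In both families, $dw\wedge\theta$ vanishes on every geodesically invariant almost null structure $\mcN'$ defined on an open subset of $\mcM$.
\end{lem}
\begin{proof}
Otherwise there are $X,Y\in\mcN'_p$ with $(dw\wedge\theta)(X,Y)\neq0$, and we may assume $dw(X)\neq0$. Let $\gamma(\tau)$ be the geodesic with $\dot\gamma(0)=X$. Let $J$ be the Jacobi field of Lemma \ref{lem-Jacobi} with $J(0)=Y$, and $J'$ its covariant derivative.

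Use the frame made of the coordinate fields of $\mcB$ and a basis of $Z$. In it, the components of $g$, $g^{-1}$, $dw$ and $\theta$, and the connection coefficients, are rational functions of
\begin{align}\label{eq-gens}
t\,,\quad w\,,\quad x_i\,,\quad y_i\,,\quad\phi(w)\,,\quad\phi'(w)\,,\quad\text{and, in case (I), }\sqrt r\,.
\end{align}
By \eqref{eq-RI} and \eqref{eq-RII}, so are the components of $R-\epsilon\,\phi''dw^2\KN P$, where $\epsilon=r^s$ in case (I) and $\epsilon=1$ in case (II). The denominators do not vanish on $\mcM$.

Let $\mathbb{K}$ be the field of meromorphic germs at $\tau=0$ generated over $\C$ by the functions \eqref{eq-gens} along $\gamma$, and by the components of $\dot\gamma$, $J$ and $J'$. Differentiating $g(J,J)=0$ twice gives
\begin{align*}
0=g(J',J')+R(\dot\gamma,J,\dot\gamma,J)&\equiv\epsilon\,\phi''(w)\,(dw\wedge\theta)(\dot\gamma,J)^2\pmod{\mathbb{K}}\,.
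\end{align*}
The coefficient of $\phi''(w)$ is a non-zero element of $\mathbb{K}$, so $\phi''(w)\in\mathbb{K}$. The geodesic and Jacobi equations now show that the derivative of every generator lies in $\mathbb{K}$. Thus $\mathbb{K}$ is closed under $\dot w^{-1}d/d\tau$, and contains $\phi^{(j)}(w)$ for all $j$. Since $\dot w(0)\neq0$, these germs are algebraically independent by H\"older's theorem. This is impossible in a finitely generated extension of $\C$.
\end{proof}

\begin{prop}\label{prop-obstruction}
Let $\mcN'$ be as in Lemma \ref{lem-Holder}. On a smaller non-empty open set, $\sH$ vanishes on the almost null structure
\begin{align*}
\mcN''&:=\C k+(\mcN'\cap k^\perp)\,.
\end{align*}
\end{prop}
\begin{proof}
After shrinking, $\theta|_{\mcN'}$ is either nowhere zero or identically zero. We claim that $dw+\mu\theta$ vanishes on $\mcN'$ for some function $\mu$. In the first case, this is Lemma \ref{lem-Holder}. In the second, $k$ is a section of $\mcN'$, so \eqref{eq-GI} and \eqref{eq-kl} give $dw(U)\theta'(U)=0$ for $U\in\mcN'$. As $k'$ is not null, $\theta'|_{\mcN'}\neq0$, and we may take $\mu=0$.

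Thus $\ell+\mu k$ is a section of $\mcN'$. For $U\in\mcN'\cap k^\perp$ we have $\theta(U)=dw(U)=0$, and so
\begin{align*}
0&=g\big(\nabla_U(\ell+\mu k),U\big)=\sH(U,U)
\end{align*}
by \eqref{eq-GI} and \eqref{eq-kl}. Finally, $\sH(k,\cdot)=0$.
\end{proof}

\subsection{Algebraically special Einstein metrics}
\begin{thm}\label{thm-none}
For every $m\geq3$ and every $\Lambda\in\C$, there is a $2m$-dimensional complex Riemannian manifold with $\Ric=\Lambda g$ such that
\begin{enumerate}
\item the Weyl tensor is algebraically special relative to an almost null structure;
\item no non-empty open subset carries a geodesically invariant almost null structure.
\end{enumerate}
In particular, no non-empty open subset carries an integrable one, and none is conformally flat.
\end{thm}
\begin{proof}
Take family (I), where $g_\mcB=2\,dr\,dw+r^2dx_0^2+2\sum dx_idy_i$ and $\sH=r\,dx_0^2$. On functions of $r$ and $w$, the Laplacian of $\mcB$ is $2\partial_r\partial_w+r^{-1}\partial_w$. By Lemma \ref{lem-curv},
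\begin{align}\label{eq-Ric}
\Ric&=-(2s+1)\,r^{s-1}(\phi P)'\,.
\end{align}
For $s=-\frac12$, the metric is Ricci-flat. For $s=m-\frac32$, put $\sigma=rx_0$. This function is affine on $\mcB$ by \eqref{eq-flat}, and its gradient $x_0\partial_w+r^{-1}\partial_{x_0}$ has unit norm. By Lemma \ref{lem-curv}, its Hessian on $\mcM$ is the tracefree tensor $\Phi_{\grad\sigma}=\sigma r^{s-1}(\phi P)'$. The Ricci tensor of $\hat g=\sigma^{-2}g$, on $x_0\neq0$, is therefore
\begin{align*}
\Ric+(n-2)\frac{\nabla d\sigma}{\sigma}+\left(\frac{\Delta\sigma}{\sigma}-(n-1)\frac{|d\sigma|^2}{\sigma^2}\right)g&=-(n-1)\,\hat g\,.
\end{align*}
Constant multiples of $\hat g$ realise every $\Lambda\neq0$. Properties 1 and 2 are conformally invariant, so it suffices to prove them for $g$.

For property 1, set
\begin{align*}
\mcN&:=\spn\{\ell,\ k,\ r^{-1}\partial_{x_0}+k',\ \partial_{y_1},\ldots,\partial_{y_{m-3}}\}\,.
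\end{align*}
This is an almost null structure, annihilated by $dw$ and $\theta$. Every term of \eqref{eq-RI} other than $q\sH\KN P'$ contains two factors from $\{dw,\theta\}$, and so vanishes when three arguments lie in $\mcN$. The remaining term is a multiple of the symmetric product of $dx_0\wedge\theta$ and $dx_0\wedge\theta'$, and both of these $2$-forms vanish on $\mcN$. Hence $R(\mcN,\mcN,\mcN,\cdot)=0$. The same holds for $C$, because $\Ric$ vanishes on $\mcN$ by \eqref{eq-Ric}.

If property 2 failed, Proposition \ref{prop-obstruction} would give a maximal null subspace annihilated by $dx_0$. It would contain the vector dual to $dx_0$, which is not null.
\end{proof}

\subsection{The classes that guarantee existence}
We now turn to family (II). Let $W\subset\C^{2m-5}$ be the non-degenerate subspace with coordinates $x_0,\ldots,x_4,y_1,\ldots,y_4$. Define $X_0:=\partial_{x_0}$ and
\begin{align*}
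X_1&:=\partial_{x_1}+x_4\partial_{y_2}-2x_3\partial_{y_3}+x_2\partial_{y_4}\,,&
X_2&:=\partial_{x_2}-x_4\partial_{y_1}+3x_2\partial_{y_3}-2x_1\partial_{y_4}\,,\\
X_3&:=\partial_{x_3}+2x_3\partial_{y_1}-3x_2\partial_{y_2}+x_0\partial_{y_4}\,,&
X_4&:=\partial_{x_4}-x_2\partial_{y_1}+2x_1\partial_{y_2}-x_0\partial_{y_3}\,.
\end{align*}

\begin{lem}\label{lem-Hankel}
In case (II), $\rho$ vanishes on $W^\perp$, and acts on $W$ as the nilpotent Jordan block
\begin{align*}
\partial_{y_4}\mapsto\partial_{y_3}\mapsto\partial_{y_2}\mapsto\partial_{y_1}\mapsto X_0\mapsto X_1\mapsto X_2\mapsto X_3\mapsto X_4\mapsto0\,.
\end{align*}
All $\sH(X_i,X_j)$ and $g(X_i,X_j)$ vanish, except that $g(X_0,X_0)=1$. The function $g(\nabla_{X_2}X_2,X_3)$ is non-zero on a dense open set.
\end{lem}
\begin{proof}
The Hessian matrix of $D=x_0x_2x_4-x_0x_3^2-x_1^2x_4+2x_1x_2x_3-x_2^3$ is
\begin{align*}
(D_{ij})_{0\leq i,j\leq4}&=\begin{pmatrix}
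0&0&x_4&-2x_3&x_2\\
0&-2x_4&2x_3&2x_2&-2x_1\\
x_4&2x_3&-6x_2&2x_1&x_0\\
-2x_3&2x_2&2x_1&-2x_0&0\\
x_2&-2x_1&x_0&0&0
\end{pmatrix}.
\end{align*}
Writing $\partial_{y_0}$ for $\partial_{x_0}$, we have $\rho\,\partial_{y_j}=\partial_{y_{j-1}}$ for $1\leq j\leq4$. We also have $\rho\,\partial_{x_i}=\partial_{x_{i+1}}+\sum_{j=0}^4D_{ij}\partial_{y_j}$ for $0\leq i\leq4$, the first term being omitted when $i=4$. The chain follows by substitution. By inspection, $\langle X_i,X_j\rangle=0$ unless $i=j=0$, which gives the second assertion. Finally, $g(\nabla_{X_2}X_2,X_3)$ is a polynomial by the Koszul formula. At $t=0$, it equals $\langle3\partial_{y_3},X_3\rangle=3$.
\end{proof}

\begin{prop}\label{prop-III}
The metrics (II) are Ricci-flat, and have $C\in\mfE$ relative to an almost null structure. No non-empty open subset carries a geodesically invariant almost null structure.
\end{prop}
\begin{proof}
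Since $\sH$ is nilpotent, Lemma \ref{lem-curv} gives $\Ric=-\phi'(\tr\sH)P=0$. By Lemma \ref{lem-Hankel},
\begin{align*}
\mcN&:=\spn\{\ell,\ k,\ X_0+k',\ X_1,\ldots,X_4,\ \partial_{y_5},\ldots,\partial_{y_{m-3}}\}
\end{align*}
is an almost null structure on which $dw$, $\theta$ and $\sH$ vanish. Each term of \eqref{eq-RII} therefore vanishes when two arguments lie in $\mcN$. Moreover, $C(e,f,\cdot,\cdot)$ is a combination of $dw\wedge\theta'$ and of forms $\theta\wedge\alpha$ with $\alpha$ horizontal. So $C\in\mfE$ by Remark \ref{rem-trace}.

Suppose that $\mcN'$ is geodesically invariant on some open set, and let $\mcN''$ be as in Proposition \ref{prop-obstruction}. As $\mcN''$ is maximal null, the endomorphism $\sH$ preserves it, so $g(\sH^iU,U)=0$ for all $U\in\mcN''$ and $i\geq0$. On $W$, the endomorphism $\sH$ is a self-adjoint Jordan block with cyclic vector $e=\partial_{y_4}$, and hence $g(\sH^8e,e)\neq0$. Write the $W$-component of $U\in\mcN''$ as $\sum a_i\sH^ie$. If its first non-zero coefficient were $a_j$ with $j\leq3$, we would have
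\begin{align*}
g(\sH^{8-2j}U,U)&=a_j^2\,g(\sH^8e,e)\neq0\,.
\end{align*}
So $a_0=\dots=a_3=0$, and $U$ is orthogonal to $\im\sH^5$. It follows that $\mcN''$ contains $\im\sH^5=\im\rho^5=\spn\{X_1,\ldots,X_4\}$.

Consequently, $X=X_2+\alpha k$ and $Y=X_3+\beta k$ are sections of $\mcN'$ for suitable functions $\alpha$ and $\beta$. Now $\nabla_kX_2=\Phi_{X_2}\kappa=0$, and $\nabla_Xk=0$ by \eqref{eq-kl}. Thus $\nabla_XX=\nabla_{X_2}X_2+X(\alpha)k$, and
\begin{align*}
g(\nabla_XX,Y)&=g(\nabla_{X_2}X_2,X_3)\,.
\end{align*}
By Lemma \ref{lem-Hankel}, this contradicts \eqref{eq-GI}.
\end{proof}

\begin{thm}\label{thm-existence}
Let $m\geq7$. Conditions (a)--(c) of Theorem \ref{thm-optimal} are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] Every Einstein $2m$-manifold with $C\in\mfM$ relative to an almost null structure has an integrable almost null structure near each point of a dense open set.
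\item[(e)] Every such manifold has a geodesically invariant almost null structure on some non-empty open set.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm-GS} gives (a)$\Rightarrow$(d), and (d)$\Rightarrow$(e) is trivial. Lemma \ref{lem-dichotomy} and Proposition \ref{prop-III} give (e)$\Rightarrow$(a).
\end{proof}

\begin{rem}
For $3\leq m\leq6$, properties (d) and (e) hold if $\mfM\subset\mfD$ and fail if $\mfM\supset\mfC^0$, by Theorems \ref{thm-GS} and \ref{thm-none}. We have not determined which of the remaining classes have them in these four dimensions.
\end{rem}

\subsection{Real metrics of split signature}
The results carry over to smooth real almost null structures on smooth manifolds of signature $(m,m)$. The proof of Theorem \ref{thm-GS} uses only linear algebra and the Frobenius theorem on a dense open set. For real values of the coordinates, with $w>0$ and, in case (I), $r>0$, the metrics \eqref{eq-pp} and \eqref{eq-metric} are real of signature $(m,m)$, and the distributions we exhibited are real. Lemma \ref{lem-Holder} remains valid for smooth $\mcN'$, since geodesics and Jacobi fields of an analytic metric are analytic. The other arguments are unchanged, and every real value of $\Lambda$ occurs in Theorem \ref{thm-none}.

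\appendix
\section{Curvature of the fibred metrics}\label{sec-app}
Let $(\mcB,g_\mcB)$ be flat, let $Z$ be an inner product space, and let $E:\mcB\to\mathrm{GL}(Z)$. Assume that the values $\Phi_X$ of $\Phi=dE\,E^{-1}$ are self-adjoint, commute with each other, and satisfy $\tr\Phi_X=\tr(\Phi_X\Phi_Y)=0$. We write $X,Y$ for vector fields on $\mcB$, and $\partial_i$ for a local parallel orthonormal frame of $\mcB$, with $\Phi_i:=\Phi_{\partial_i}$. We identify $a\in Z$ with the vertical vector field $E^{-1}a$ on $\mcB\times Z$.

\begin{lem}\label{lem-curv}
The Levi-Civita connection of $g=g_\mcB+\langle E\,dz,E\,dz\rangle$ is given by
\begin{align*}
\nabla_XY&=\nabla^\mcB_XY\,,&\nabla_Xa&=0\,,&\nabla_aX&=\Phi_Xa\,,&\nabla_ab&=-\sum_i\langle\Phi_ia,b\rangle\,\partial_i\,.
\end{align*}
Up to symmetries, the only possibly non-zero components of the curvature and Ricci tensors are
\begin{align*}
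R(X,a,Y,b)&=\big\langle\big((\nabla^\mcB_X\Phi)_Y+\Phi_Y\Phi_X\big)a,b\big\rangle\,,\\
R(a,b,c,d)&=\tfrac12\sum_i(\Phi_i\KN\Phi_i)(a,b,c,d)\,,\\
\Ric(a,b)&=-\sum_i\langle(\partial_i\Phi_i)a,b\rangle\,.
\end{align*}
\end{lem}
\begin{proof}
We have $g(a,b)=\langle a,b\rangle$, $[X,a]=-\Phi_Xa$ and $[a,b]=0$. So the connection displayed is metric and torsion-free. It gives $R(X,Y)=0$ and, for parallel $X$ and $Y$,
\begin{align*}
R(X,a)Y&=X(\Phi_Y)a+\Phi_Y\Phi_Xa\,,&
R(a,b)c&=\sum_i\big(\langle\Phi_ia,c\rangle\Phi_ib-\langle\Phi_ib,c\rangle\Phi_ia\big)\,.
\end{align*}
On taking traces, $\Ric(X,a)=0$, and $\Ric(X,Y)=-X(\tr\Phi_Y)-\tr(\Phi_Y\Phi_X)=0$. In $\Ric(a,b)$, the horizontal directions contribute $-\sum_i(\partial_i\Phi_i+\Phi_i^2)$, and the vertical ones $\sum_i\Phi_i^2$.
\end{proof}

\end{document}
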